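\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\CC}{\mathcal C}
\newcommand{\ax}{\mathcal A}
\newcommand{\na}{m^{na}}
\newcommand{\bo}{\partial_0M}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}
\title[Convergence and divergence of Kleinian groups]{Convergence and divergence of Kleinian groups with incompressible boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of end invariants, for a sequence of hyperbolic structures on a pared 3-manifold with incompressible boundary to have an algebraically convergent subsequence. For a product $S\times I$ this is the theorem of Brock, Bromberg, Canary and Lecuire. The condition constrains each family of boundary curves that are homotopic in the manifold. It comes from a formula which divides the reciprocal of the complex length of a short curve among the members of its family.
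\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic 3-manifold with finitely generated fundamental group is determined by its topology and its end invariants. One would therefore like to read from the end invariants whether a sequence of such manifolds converges. Thurston's Double Limit Theorem \cite{T2} and his compactness theorems \cite{T1,T3} give sufficient conditions. Brock, Bromberg, Canary and Lecuire \cite{BBCL} found a condition that is both necessary and sufficient for Kleinian surface groups. We do the same for every manifold with incompressible boundary.

\begin{theorem}\label{main}
Let $(M,P)$ be a pared 3-manifold with incompressible boundary and non-abelian fundamental group. A sequence $\{\rho_n\}$ in $AH_0(M,P)$ has a subsequence that converges in $AH(M,P)$ if and only if it has a subsequence whose end invariants bound projections.
\end{theorem}

Here $AH(M,P)$ is the space of conjugacy classes of discrete faithful representations $\pi_1(M)\to{\rm PSL}(2,\C)$ that are parabolic on $P$. The subset $AH_0(M,P)$ consists of those induced by an orientation-preserving homeomorphism from $M$ to a relative compact core, taking $P$ into the parabolic locus. The end invariant $\nu$ of such a representation lives on $\bo=\overline{\partial M-P}$, and it is this surface that we assume to be incompressible. The $\rho_n$ may be geometrically infinite and may have extra cusps, and the limit need not lie in $AH_0(M,P)$.

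A \emph{curve} is an essential, non-peripheral simple closed curve on $\bo$, up to isotopy. Fix a complete marking $\mu$ of $\bo$. As in \cite{BBCL}, set
$$\na(\nu,d)=\max\Big\{\sup_Y d_Y(\nu,\mu),\ \frac1{\ell_\nu(d)}\Big\},$$
where $Y$ ranges over the essential subsurfaces, other than annuli and pairs of pants, that have $d$ in their boundary. Let $t(\nu,d)\in\Z$ be the signed twisting of $\nu$ about $d$ (Section \ref{twisting}), and put $m(\nu,d)=\max\{\na(\nu,d),|t(\nu,d)|\}$.

We call $d$ \emph{anchored} if in $\pi_1(M)$ it is a proper power or is conjugate into the fundamental group of a component of $P$. Otherwise $d$ is \emph{free}. The \emph{parallel class} of a free curve $d$ is the finite set $\{d_1,\dots,d_k\}$ of curves that are homotopic to $d$ in $M$. A sequence is \emph{eventually bounded} if it is bounded after finitely many terms are discarded. We say that $\{\nu_n\}$ \emph{bounds projections} if the following hold.
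\begin{enumerate}
\item[(a)] If $(M,P)$ is an $I$-bundle and $S$ is a component of $\bo$, let $\nu_n^\pm$ be the restriction of $\nu_n$ to $S$ and the invariant carried to $S$ from the other ends of the fibers. Then the geodesics in the curve complex $\CC(S)$ joining $\pi_S(\nu_n^+)$ to $\pi_S(\nu_n^-)$ pass within a bounded distance of $\mu$.
\item[(b)] If $d$ is anchored, then $m(\nu_n,d)$ is eventually bounded.
\item[(c)] If $\{d_1,\dots,d_k\}$ is the parallel class of a free curve, then either
\begin{enumerate}
\item[(i)] $m(\nu_n,d_j)$ is eventually bounded for all but at most one $j$, or
\item[(ii)] every $\na(\nu_n,d_j)$ is eventually bounded, and there are integers $w_1,\dots,w_k$ with sum $1$ such that every $t(\nu_n,d_j)-w_jT_n$ is eventually bounded, where
$$T_n=t(\nu_n,d_1)+\dots+t(\nu_n,d_k).$$
\end{enumerate}
\end{enumerate}

For $S\times I$ no curve is anchored and each parallel class has two members, whose twistings are measured with opposite orientations of $S$. So we recover \cite[Theorem 1.1]{BBCL}, with wrapping number $w_1$. If $M$ is acylindrical, the conditions are vacuous, as Thurston's compactness theorem requires. If $P$ consists of the boundary tori, a convergent sequence in $AH(M,P)$ meets only finitely many marked homeomorphism types \cite{ACM}. Applied to each type, Theorem \ref{main} then decides the question for arbitrary sequences in $AH(M,P)$.

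The proof also locates the new cusps of a limit. When they are produced by twisting, it computes the reciprocal of the complex length up to an additive error.

\begin{theorem}\label{predict}
Let $(M,P)$ be as above, let $\rho_n\in AH_0(M,P)$ converge to $\rho$, and let $d$ be a free curve with parallel class $\{d_1,\dots,d_k\}$.
\begin{enumerate}
\item If $\rho(d)$ is loxodromic, then $\max_j m(\nu_n,d_j)$ is eventually bounded. If $\rho(d)$ is parabolic, then $\max_j m(\nu_n,d_j)\to\infty$.
\item If $\rho(d)$ is parabolic and every $\na(\nu_n,d_j)$ is eventually bounded, then $2\pi i/\lambda_n-T_n$ is eventually bounded. Here $\lambda_n$ is the complex length of $\rho_n(d)$, with $\RE\lambda_n>0$ and $|\IM\lambda_n|\le\pi$.
\end{enumerate}
\end{theorem}

\medskip\noindent{\bf Earlier work.}
Lecuire \cite{L} surveys the known convergence theorems. Apart from \cite{BBCL}, the closest result is due to Lecuire and Ohshika \cite[Theorem 4.5]{LO}. For manifolds whose characteristic $I$-bundles are products, they use the invariant $m$ to give a sufficient condition for convergence on a submanifold, of the same kind as (c)(i). Anderson and Lecuire \cite{AL} characterize \emph{strong} convergence by end invariants, and Brock, Bromberg, Canary and Minsky \cite{BBCM2} control the geometry of cores away from the window. These results do not characterize algebraic convergence, for which one must account for the wrapping discovered by Anderson and Canary \cite{AC}. That is the role of (c)(ii).

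We use the main theorem of \cite{BBCL} in proving necessity. We also take two ideas from \cite[Section 6]{BBCL}: the inductive search for a pants decomposition of bounded length, and the use of a hierarchy joining it to an end invariant. The widths defined in Section \ref{width} may be viewed as one-sided, analytic versions of Minsky's meridian coefficient \cite{ELC1}.

\begin{example}
Let $M$ be a book of $I$-bundles with $k\ge3$ pages, attached along longitudes of a solid torus. The solid torus meets $\partial M$ in annuli with cores $d_1,\dots,d_k$. Fix $X\in\mathcal T(\partial M)$ and integers $a_j$, not all zero, and let $\nu_n=D_{d_1}^{a_1n}\cdots D_{d_k}^{a_kn}(X)$, where $D_c$ is the right Dehn twist about $c$. By Theorem \ref{main}, there is a convergent subsequence exactly when $a_1+\dots+a_k$ is non-zero and divides every $a_j$. Thus $(2,2,-3)$ and $(2,2,-2)$ give convergent subsequences, while $(2,2,-1)$ does not.
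\end{example}

\begin{example}
We do not obtain a criterion for compressible boundary. In that setting no criterion can depend only on the eventual coarse behavior of $\na$ and $t$ at each fixed curve. Let $M$ be a handlebody of genus at least two, and let $c,c'$ be meridians that fill $\partial M$. The pseudo-Anosov map $\phi=D_cD_{c'}^{-1}$ extends to a homeomorphism of $M$ homotopic to the identity. Choose $X_n\in\mathcal T(\partial M)$ whose Schottky groups leave every compact set. If $k_n$ grows fast enough, the curve complex projections of both $\phi^{k_n}(X_1)$ and $\phi^{k_n}(X_n)$ converge to the attracting lamination of $\phi$. By Lemma \ref{compare}, at each curve the values of $\na$ and $t$ for the two sequences eventually agree up to a uniform error. The first sequence of groups is constant, and the second has no convergent subsequence.
\end{example}

\medskip\noindent{\bf Outline of the paper.}
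Section \ref{back} collects the results we quote. In Section \ref{width} we attach to a short curve $d$ a complex number, its width, which measures how far apart the two sides of $d$ lie on the boundary of its Margulis tube. We show that the width is $t(\nu_n,d)+O(1)$ when $\na(\nu_n,d)$ is bounded. In Section \ref{sum} we show that the widths in a parallel class add up to $2\pi i/\lambda_n+O(1)$. Convergence amounts to each width being close to an integer multiple of this sum. This yields necessity in Section \ref{nec} and sufficiency in Section \ref{suff}, for geometrically finite groups without extra cusps. Section \ref{conc} removes that restriction.

\section{Background}\label{back}

\subsection{End invariants and twisting}\label{twisting}
We follow \cite[Section 2]{BBCL} for curve complexes, subsurface projections and end invariants. An end invariant $\nu$ consists of a multicurve of parabolic curves and, on each complementary component, a finite-area hyperbolic structure or a filling lamination. Its generalized marking $\mu(\nu)$ is obtained by replacing each hyperbolic structure by a shortest marking, and projections of $\nu$ are projections of $\mu(\nu)$. The length $\ell_\nu(d)$ is $0$ for a parabolic curve, the hyperbolic length for a curve in one of the hyperbolic pieces, and $\infty$ otherwise.

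Orient $\bo$ so that its identification with the conformal boundary preserves orientation, and fix a finite-area hyperbolic metric on its interior. Let $d$ be a curve on a component $S$, represented by $g\in\pi_1(S)$. Let $\mathbb D$ be the universal cover of the interior of $S$, and let $\tilde d$ be the oriented axis of $g$. Then $\partial\mathbb D-\Fix g$ consists of a \emph{left arc} and a \emph{right arc}. Orthogonal projection to $\tilde d$ gives a real coordinate $s$ on each arc, which we scale so that $s(gx)=s(x)+1$.

If a curve or leaf $c$ crosses $d$, choose a lift crossing $\tilde d$, with left endpoint $x_c$ and right endpoint $y_c$, and set
$$\tw(c,d)=s(y_c)-s(x_c).$$
Up to a uniformly bounded error, this is independent of the choices, and $|\tw(c,d)-\tw(c',d)|$ is the distance between $c$ and $c'$ in the curve complex of the annulus about $d$. We let $t(\nu,d)$ be the integer part of $\tw(c,d)$ for a curve or leaf $c$ of $\mu(\nu)$ crossing $d$. If $d$ is parabolic, we put $t(\nu,d)=\infty$. For each $d$, our $m$ differs from that of \cite{BBCL} by a bounded amount.

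\subsection{Kleinian surface groups}
For $\rho\in AH(S)$, let $\CC(\rho,L)$ be the set of curves of $\rho$-length at most $L$.

\begin{theorem}[{Minsky \cite[Theorem B]{kgcc}}]\label{minsky}
Given $S$, $\epsilon$ and $L$, there is $K$ such that, if $\rho\in AH(S)$ and $Y$ is a proper essential subsurface, possibly an annulus, for which $\pi_Y(\CC(\rho,L))$ has diameter at least $K$, then $\ell_\rho(\partial Y)<\epsilon$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BBCM1}}]\label{hull}
Given $S$ and a sufficiently large $L$, there is $D$ with the following property. Let $\rho\in AH(S)$ have end invariants $\nu^\pm$, and let $W\subseteq S$ be an essential subsurface other than an annulus or a pair of pants. Then $\pi_W(\CC(\rho,L))$ is within Hausdorff distance $D$ of any geodesic joining $\pi_W(\nu^+)$ to $\pi_W(\nu^-)$. If $d_W(\nu^+,\nu^-)>D$, the same holds for $\CC(\rho,L)\cap\CC(W)$.
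\end{theorem}

From the main theorem of \cite{BBCL} we need only the following consequence, obtained by applying it to subsequences.

\begin{theorem}[{\cite[Theorem 1.1]{BBCL}}]\label{bbcl}
Let $\{\rho_n\}$ be precompact in $AH(S)$, with end invariants $\nu_n^\pm$. If $\na(\nu_n^+,d)\to\infty$, then $m(\nu_n^-,d)$ is eventually bounded. The same holds with the signs exchanged.
\end{theorem}

An elementary move on pants decompositions replaces one curve by another that meets it minimally. Its \emph{support} is the one-holed torus or four-holed sphere filled by these two curves.

\begin{theorem}\label{hier}
Given $S$, $L$ and $K$, there are $L'$ and $N$ with the following property. Let $\rho\in AH(S)$, and let $r$ and $p$ be pants decompositions of $\rho$-length at most $L$. Suppose that $d$ lies in $r$ but not in $p$, and that $d_Y(r,p)\le K$ for all non-annular $Y$ with $d\subset\partial Y$. Then there is a sequence of elementary moves $r=Q_0,Q_1,\dots,Q_e=p$ such that
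\begin{enumerate}
\item $\ell_\rho(Q_i)\le L'$ for all $i$;
\item there is $i_0$ such that $d\in Q_i$ exactly when $i\le i_0$, and the curve $c$ that replaces $d$ satisfies $|\tw(c,d)-\tw(p,d)|\le N$;
\item at most $N$ of the moves have $d$ in the boundary of their support.
\end{enumerate}
\end{theorem}

The $Q_i$ are the bases of a resolution of a hierarchy \cite{MM}. Property (1) is Bowditch's theorem \cite[Theorem 1.3]{Bow}, applied inductively to the geodesics of the hierarchy. Property (2) follows from \cite[Lemma 5.16]{ELC1} and \cite[Lemmas 6.1 and 6.2]{MM}, since $c$ gives the terminal marking of the annular geodesic at $d$. Property (3) is the count in \cite[Section 9]{ELC1}. Properties (1) and (3) are used in this form in \cite[Section 6.1]{BBCL}.

We use two further facts. First, an infinite sequence of distinct curves in a surface $W$ has a subsequence whose projections to some fixed essential subsurface of $W$ tend to infinity \cite[Lemma 2.3]{BBCL}. Second, the nearest point retraction from a simply connected component of the domain of discontinuity to the convex hull of the limit set is $2$-Lipschitz \cite[Theorem 3.1]{EMM}. In particular $\ell_\rho\le2\ell_\nu$.

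\subsection{Bounded subgroups}
Fix a sequence $\rho_n$ of discrete faithful representations of $\pi_1(M)$. We write $O(1)$ for a quantity bounded independently of $n$, for large $n$. For sequences of points of $\HH$ we write $o\approx o'$ if $d(o_n,o'_n)=O(1)$. We often drop the index $n$ and write $ho$ for $\rho_n(h)o_n$.

A finitely generated non-abelian subgroup $H$ is \emph{bounded} if there is a sequence $o$, called a \emph{center}, with $ho\approx o$ for each $h\in H$. Equivalently, the characters of $\rho_n|_H$ are bounded. Limits of these restrictions are discrete and faithful, so any two centers satisfy $o\approx o'$. By the Margulis Lemma, the injectivity radius of $\HH/\rho_n(\pi_1(M))$ at a center is bounded below. The sequence $\{\rho_n\}$ is precompact exactly when $\pi_1(M)$ is bounded.

The trace identities show that the group of a pair of pants is bounded if its boundary curves have bounded length. The same is true of the support of an elementary move if its boundary and the two curves of the move have bounded length. In both cases the displacements of standard generators at a suitable center are bounded in terms of the lengths alone.

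\subsection{The characteristic decomposition}\label{jsj}
We use the theory of Jaco, Shalen and Johannson in its pared form; see \cite[Section 11]{Mor} and \cite[Chapter 5]{CM}. It cuts $M$ along disjoint incompressible annuli and tori into \emph{small} and \emph{large} pieces, each cutting surface having a small piece on one side and a large piece on the other.

The small pieces are solid tori and thickened tori, and their union is a neighborhood of $P$ together with pieces whose frontier annuli are essential. The stabilizers of their lifts to $\widetilde M$ are distinct maximal abelian subgroups. A small piece meets $\bo$ in parallel annuli, and the non-peripheral cores of these annuli are the \emph{frame curves}.

The large pieces have non-abelian fundamental group and meet $\bo$ in subsurfaces of negative Euler characteristic. Some of them are $I$-bundles, called \emph{windows}, which meet $\bo$ in their one or two \emph{lids}. Exchanging the ends of the fibers defines an orientation-reversing involution $\tau$ of the union of the lids.

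A \emph{sheet} is a component of the preimage of $\bo$ in $\widetilde M$. The two lids of a lifted window lie in different sheets. Let $d$ be a free curve, represented by $g$. Every sheet preserved by a non-trivial power of $g$ is preserved by $g$, and these sheets correspond bijectively to the curves $d_1,\dots,d_k$ of the parallel class. There are three cases.
\begin{itemize}
\item The curve $d$ is non-peripheral in a lid, and its class is $\{d,\tau d\}$.
\item The curve $d$ is a frame curve. Its small piece is a solid torus whose fundamental group is generated by $g$, and which meets $\partial M$ in $k\ge2$ annuli with cores $d_j$.
\item The curve $d$ is non-peripheral in a large piece other than a window, and $k=1$.
\end{itemize}

The lifted large pieces around a lifted small piece are arranged in a circle or a line. They are separated by strips in $\partial\widetilde M$, and in the case of a circle at most one strip contains a lift of $P$. Hence any two lifted large pieces are joined by a chain in which consecutive pieces lie on the two sides of a lifted frame curve.

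\begin{theorem}[Thurston \cite{T3}; see also \cite{MS}]\label{windows}
For any sequence in $AH(M,P)$, the frame curves have bounded length, and the fundamental group of each large piece that is not a window is bounded.
\end{theorem}

We do not use the second assertion of \cite[Theorem 0.1]{T3}, which is false as stated \cite{O2}.

\section{The width of a curve}\label{width}

Let $GF_0(M,P)\subset AH_0(M,P)$ be the set of geometrically finite representations with no cusps other than $P$. It is parametrized by $\mathcal T(\bo)$. Until Section \ref{conc} we assume that $\rho_n\in GF_0(M,P)$. We identify the universal cover of $M-P$ with $\HH\cup\Omega(\rho_n)$, so that sheets become components of the domain of discontinuity. Let $\mathbb B=\HH\cup\hat\C$.

In this section $r$ is a fixed pants decomposition of $\bo$ with $\ell_{\rho_n}(r)=O(1)$, and $d$ is a curve of $r$. Let $S$, $g$ and $\tilde d$ be as in Section \ref{twisting}. The restriction $\rho_n^S\in AH(S)$ is geometrically finite. Its top end invariant is $\nu_n|_S$, and we call its bottom invariant $\sigma_n$.

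Let $\Pi_L$ and $\Pi_R$ be the lifted pants on the left and right of $\tilde d$. Their stabilizers are bounded, with centers $o_L$ and $o_R$. We say that $d$ is \emph{glued} if $o_L\approx o_R$. After passing to a subsequence, either $\ell_{\rho_n}(d)\to0$, and we call $d$ \emph{pinched}, or $\ell_{\rho_n}(d)$ is bounded below, and we call $d$ \emph{unpinched}.

\subsection{Unpinched curves}

\begin{lemma}\label{unpinched}
If $d$ is unpinched, then $\na(\nu_n,d)=O(1)$ and $o_L\approx g^{t(\nu_n,d)}o_R$. In particular, $d$ is glued if and only if $t(\nu_n,d)=O(1)$.
\end{lemma}

\begin{proof}
The length $\ell_{\nu_n}(d)$ is bounded below. Both $r$ and the base of $\mu(\nu_n)$ have bounded $\rho_n$-length, so Theorem \ref{minsky} bounds $\na(\nu_n,d)$.

Both centers lie a bounded distance from the axis of $\rho_n(g)$, so $o_L\approx g^{k_n}o_R$ for some integers $k_n$. Twisting a fixed transversal to $d$ gives a curve $c_n$ with $\tw(c_n,d)=k_n+O(1)$. If $\Pi_L$ and $\Pi_R$ cover different pants, we may represent $c_n$ by $ag^{k_n}bg^{-k_n}$, for fixed $a$ and $b$ stabilizing $\Pi_L$ and $\Pi_R$. Otherwise we may represent it by $g^{k_n}b$, where $b\Pi_L=\Pi_R$. In both cases this element moves $o_L$ a bounded distance, so $c_n$ has bounded length. Since $\ell_{\nu_n}(d)$ is bounded below, some curve of $\mu(\nu_n)$ crossing $d$ also has bounded length. Theorem \ref{minsky}, applied to the annulus about $d$, gives $k_n=t(\nu_n,d)+O(1)$.
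\end{proof}

\subsection{A coordinate near a pinched curve}
For the rest of the section $d$ is pinched. Use upper half-space coordinates $(z,v)$.

Suppose first that $\rho_n(g)$ is loxodromic, and normalize it to be $z\mapsto e^{\lambda_n}z$, with $\RE\lambda_n>0$ and $|\IM\lambda_n|\le\pi$. Every limit of $\rho_n(g)$ based at $o_L$ is parabolic, so $\lambda_n\to0$. Let $\ax\subset\mathbb B$ be the closed axis of $\rho_n(g)$, and set
$$\zeta(z,v)=\frac{\log z}{\lambda_n},\qquad\eta(z,v)=\frac{v}{|\lambda_n||z|},\qquad\omega_n=\frac{2\pi i}{\lambda_n}.$$
The function $\zeta$ is multivalued on $\mathbb B-\ax$, with period $\omega_n$. We have $\IM\omega_n>0$ and $|\omega_n|\to\infty$.

If $d$ is homotopic into $P$, normalize $\rho_n(g)$ to be $z\mapsto z+1$, and set $\ax=\{\infty\}$, $\zeta=z$, $\eta=v$ and $\omega_n=0$. In both cases $\rho_n(g)$ adds $1$ to $\zeta$, modulo $\omega_n$.

Fix a large constant $L$. For $h\ne1$, let $K(h)\subset\mathbb B$ consist of $\Fix\rho_n(h)$ and the points of $\HH$ that $\rho_n(h)$ moves by at most $L$. We use this set only when $\ell_{\rho_n}(h)<L$. It is then convex and invariant under the centralizer of $h$. We shall enlarge $L$ finitely many times, independently of $n$.

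\begin{lemma}\label{convex}
There is $C=C(L)$ such that the following holds for all large $n$. If $h\in\pi_1(M)$ does not commute with $g$, then $K(h)$ misses $\ax$, we have $\eta\le C$ on $K(h)$, and any branch of $\zeta$ varies by at most $C$ on $K(h)$. Moreover, $\eta\ge1/C$ on $K(g)\cap\HH$.
\end{lemma}

\begin{proof}
If $\rho_n(g)$ moves $(z,v)$ a distance $\delta$, then $\sinh(\delta/2)$ is comparable to $1/\eta+\ell_{\rho_n}(d)$. This gives the last claim. Suppose that $\eta$ is large, in terms of $L$, at a point $o\in K(h)$. For large $n$, the element $g$ then moves both $o$ and $h^{-1}o$ by less than the Margulis constant. So $g$ commutes with $hgh^{-1}$, and hence with $h$. This bounds $\eta$ on $K(h)$, say by $C_0$. Since $g$ and $h$ have no common fixed point, $K(h)$ misses $\ax$.

The geodesic joining two points $(z,v)$ and $(z',v')$ of $K(h)$ lies in $K(h)$, and reaches height at least $|z-z'|/2$ above the segment $[z,z']$. Thus $|z-z'|\le2C_0|\lambda_n|\max\{|z|,|z'|\}$, or $|z-z'|\le2C_0$ in the parabolic case. Since $\lambda_n\to0$, this bounds the variation of $\zeta$.
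\end{proof}

Let $\Omega_n$ be the sheet preserved by $\pi_1(S)$. The marking lifts to an equivariant orientation-preserving homeomorphism $f_n:\mathbb D\to\Omega_n$. Since $\rho_n^S$ is geometrically finite, we may take $f_n$ to extend continuously to $\overline{\mathbb D}$, and the preimage of $\Fix\rho_n(g)$ is then $\Fix g$ \cite{AM,F}. So $\zeta f_n$ has a continuous branch on $\overline{\mathbb D}-\Fix g$, and we fix one.

A \emph{left foot} of $r$ is a fixed point in $\partial\mathbb D$ of a boundary element $h$ of $\Pi_L$ such that $g$ and $h$ generate the stabilizer of $\Pi_L$. There are finitely many left feet modulo $\langle g\rangle$. Right feet are defined in the same way, as are the feet of any other pants decomposition containing $d$. Fix a left foot $x$ and a right foot $y$ of $r$. The \emph{width} of $d$ is
$$\Delta_n=\zeta f_n(x)-\zeta f_n(y).$$

\begin{proposition}\label{key}
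Suppose that $d$ is pinched.
\begin{enumerate}
\item The curve $d$ is glued if and only if $\Delta_n\in\omega_n\Z+O(1)$.
\item If $\na(\nu_n,d)=O(1)$, then $\Delta_n=t(\nu_n,d)+O(1)$.
\item If $\rho_n(g)$ is loxodromic and $m(\sigma_n,d)=O(1)$, then $\Delta_n=\omega_n+O(1)$.
\end{enumerate}
\end{proposition}

In (2) and (3) it is essential to identify the multiple of $\omega_n$. For this we use maps that avoid $\ax$.

\subsection{Maps that avoid the axis}\label{maps}
We make the same construction in two settings. In the first, $M$ is cut into small and large pieces as in Section \ref{jsj}, and the domain of our map is $\mathbb B$. In the second, the small pieces are collars of $\partial S$ and of a multicurve on $S$, the large pieces are the remaining subsurfaces, and the domain is $\overline{\mathbb D}$. In both settings we assume that the groups of all the large pieces are bounded.

We define an equivariant map $F$ into $\mathbb B$. Triangulate each large piece, send the vertices of a lift equivariantly into the orbit of a center, and straighten the simplices. If $h$ stabilizes this lift and $E$ is a compact subset of it, then
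\begin{equation}\label{inK}
F\Big(\bigcup_{i\in\Z}h^iE\Big)\subset K(h),
\end{equation}
once $L$ is large in terms of $h$, $E$ and the displacement bounds.

For a lifted small piece, let $h$ be the element carried by its frontier annuli or circles. If the frontier is a torus, take any fixed non-trivial element of the stabilizer. By \eqref{inK}, the frontier maps into $K(h)$, which is convex and invariant under the stabilizer. Extend $F$ equivariantly over the piece with values in $K(h)$, coning any cusp toward its parabolic fixed point.

Finally, let $F$ be the identity on the limit set in the first setting, and $f_n$ on $\partial\mathbb D$ in the second. The result is continuous. Indeed, for each $n$, the distinct translates of a compact subset of $\HH\cup\Omega(\rho_n)$, of a cusp neighborhood, or of a set $K(h)$ have Euclidean diameters tending to $0$.

By \eqref{inK}, each point of a lifted large piece maps into $K(h_1)\cap K(h_2)$ for two non-commuting elements $h_1,h_2$. One of these does not commute with $g$. So Lemma \ref{convex} gives, for large $n$,
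\begin{equation}\label{avoid}
F^{-1}(\ax)\subset\Fix g\cup(\text{the lifted small piece preserved by $g$, if there is one}).
\end{equation}

\begin{lemma}\label{branch}
Let $U$ be a simply connected, locally path connected subset of the domain of $F$ that misses $F^{-1}(\ax)$ and contains a lifted large piece. Let $h$ and $h'$ stabilize this piece and not commute with $g$. Let $E\subset U$ be a connected set containing fixed points $x$ of $h$ and $x'$ of $h'$. Then the values at $x$ and $x'$ of any continuous branch of $\zeta F$ on $E$ differ by $O(1)$.
\end{lemma}

\begin{proof}
A branch on $E$ is the restriction of a branch on $U$. We may assume that $x$ is the attracting or parabolic fixed point of $h$. Choose a point $q$ in the lifted piece and a path in it from $q$ to $hq$. The translates of this path by non-negative powers of $h$ form a ray from $q$ to $x$, which $F$ maps into $K(h)$ by \eqref{inK}. In the same way, there is a ray from $q$ to $x'$ that maps into $K(h')$. Now apply Lemma \ref{convex}.
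\end{proof}

In the surface setting the multicurve will vary with $n$. It will have finitely many topological types, the displacement bounds will be uniform in standard generators, and $h$ and $h'$ will have bounded word length in those generators. So $L$ and the bound in Lemma \ref{branch} will be uniform.

\subsection{Proof of Proposition \ref{key}}
Let $U_L$ be the part of $\overline{\mathbb D}-\Fix g$ to the left of the collar of $\tilde d$. Apply Lemma \ref{branch} to the multicurve $r$, with $U=U_L$ and $E$ the left arc. It gives $\zeta f_n(gx)-\zeta f_n(x)=O(1)$. The function $\zeta f_n\circ g-\zeta f_n$ is a constant in $1+\omega_n\Z$, so for large $n$
\begin{equation}\label{period}
\zeta f_n\circ g=\zeta f_n+1.
\end{equation}
Hence, in the loxodromic case, the lifts of $f_n(\tilde d)$ to the $\zeta$-plane are disjoint lines invariant under translation by $1$. The left side of each is its upper side, and the next lift above it is its translate by $\omega_n$. Thus
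\begin{equation}\label{loop}
\int_Jd\zeta=\omega_n
\end{equation}
for any loop $J$ in $\hat\C-\ax$ that meets $f_n(\tilde d)$ once, crossing it from right to left.

\smallskip\noindent\emph{Proof of (1).}
The center $o_L$ lies in $K(g)\cap K(h)$, where $h$ fixes $x$. By Lemma \ref{convex}, we have $1/C\le\eta(o_L)\le C$, and $\zeta(o_L)=\zeta f_n(x)+O(1)$ modulo $\omega_n$. The same holds for $o_R$ and $y$. Two sequences of points on which $\eta$ is bounded above and below stay a bounded distance apart exactly when their $\zeta$-coordinates differ by $O(1)$ modulo $\omega_n$. This proves (1).

\smallskip\noindent\emph{Choice of a path.}
Let $p_n$ be the base of $\mu(\nu_n|_S)$ in case (2), and the base of $\mu(\sigma_n)$ in case (3). If $p_n$ contains $d$, replace $d$ by its transversal. This transversal has bounded length in the end invariant, because the length of $d$ there is bounded below. Now $\ell_{\rho_n}(p_n)=O(1)$ and $d\notin p_n$. The hypothesis bounds $d_Y(r,p_n)$ uniformly over non-annular $Y$ with $d\subset\partial Y$.

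Theorem \ref{hier} gives a path $Q_0,\dots,Q_e$ from $r\cap S$ to $p_n$. To the move from $Q_i$ to $Q_{i+1}$ we associate the map $F_i$ of Section \ref{maps} for the multicurve $Q_i\cap Q_{i+1}$. Its large pieces are pairs of pants and the support of the move, and all have uniformly bounded groups.

\smallskip\noindent\emph{The moves until $d$ is removed.}
By \eqref{period}, the function $u=\zeta f_n-s$ on the two arcs is $g$-invariant. Suppose that $i<i_0$ and that the move changes the lifted pants on the left of $\tilde d$. Then a lift $\widetilde Z$ of its support is adjacent to $\tilde d$ on the left.

Let $x'$ and $x''$ be left feet of $Q_i$ and $Q_{i+1}$. Up to homeomorphism, and up to translating each foot by a power of $g$, there are finitely many configurations. So we may assume that $x'$ and $x''$ are fixed by elements of bounded word length in the stabilizer of $\widetilde Z$. We may also assume that $x''$ lies between $g^{-N}x'$ and $g^Nx'$, for a uniform $N$. Then $s(x')-s(x'')=O(1)$. Lemma \ref{branch}, applied to $F_i$, $U_L$ and the left arc, gives $\zeta f_n(x')-\zeta f_n(x'')=O(1)$. Therefore $u(x')=u(x'')+O(1)$. The same argument applies on the right.

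For $i=i_0$, the curve $d$ lies inside the support, so \eqref{avoid} lets us take $U=\overline{\mathbb D}-\Fix g$. Let $\tilde c$ be a lift of the new curve $c$ that crosses $\tilde d$, with endpoints $x_c$ and $y_c$. The argument just given compares $x_c$ and $y_c$ with the left and right feet of $Q_{i_0}$.

By Theorem \ref{hier}(3), only boundedly many moves change the pants adjacent to $\tilde d$. So $u(x)=u(x_c)+O(1)$ and $u(y)=u(y_c)+O(1)$. Write $\delta(\tilde c)=\zeta f_n(x_c)-\zeta f_n(y_c)$. Using Theorem \ref{hier}(2), we obtain
\begin{equation}\label{half}
\Delta_n=\delta(\tilde c)+\tw(c,d)+O(1)=\delta(\tilde c)+\tw(p_n,d)+O(1).
\end{equation}
If $\rho_n(g)$ is parabolic, Lemma \ref{convex} gives $\delta(\tilde c)=O(1)$, and (2) follows. From now on $\rho_n(g)$ is loxodromic.

\smallskip\noindent\emph{The remaining moves.}
We have no bound on the number of these, so we follow an integer. Let $\tilde b$ be a lift, crossing $\tilde d$, of a curve in some $Q_i$ with $i>i_0$. Let $h$ generate its stabilizer. The difference of the values of $\zeta$ at $f_n(x_b)$ and $f_n(y_b)$, computed with a branch on $K(h)$, is $O(1)$. Subtracting it from $\delta(\tilde b)$ leaves an integer multiple $w(\tilde b)\omega_n$. Thus $\delta(\tilde b)=w(\tilde b)\omega_n+O(1)$.

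For $i\ge i_0$, the function $\zeta F_i$ has a branch on $\overline{\mathbb D}-\Fix g$, and $\zeta f_n-\zeta F_i$ is constant on each of the two arcs. If $b$ belongs to $Q_i\cup Q_{i+1}$, then $F_i$ maps an $h$-invariant line into $K(h)$. So $w(\tilde b)\omega_n$ is the difference of these two constants. Hence $w$ takes a single value on all lifts crossing $\tilde d$ of curves in $Q_i\cup Q_{i+1}$. Every $Q_i$ with $i>i_0$ crosses $d$, so this value is independent of $i$. We may therefore replace $\tilde c$ in \eqref{half} by a lift $\tilde b$, crossing $\tilde d$, of a curve $b$ of $p_n$.

\smallskip\noindent\emph{The last curve.}
Suppose that $b$ has bounded length on a component of the conformal boundary of $\rho_n^S$. Let $\gamma$ be the $h$-invariant Poincar\'e geodesic covering it. The nearest point retraction to the convex hull sends $\gamma$ into $K(h)$. The homotopy along the rays of the retraction meets the convex hull only at its final time, so it misses $\ax$. It is $h$-equivariant, and so extends to a homotopy fixing the endpoints of $\gamma$. By Lemma \ref{convex}, $\int_\gamma d\zeta=O(1)$.

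In case (2), $\gamma$ is equivariantly homotopic in $\Omega_n$ to $f_n(\tilde b)$. So $\delta(\tilde b)=O(1)$, and \eqref{half} proves (2).

In case (3), either $b$ is parabolic or $\gamma$ lies in a component other than $\Omega_n$. Accordingly, either $f_n(\tilde b)$ or $f_n(\tilde b)\cup\gamma$ closes up to a loop as in \eqref{loop}. So $\delta(\tilde b)=\omega_n+O(1)$. Since $\tw(p_n,d)=O(1)$ in this case, \eqref{half} proves (3). \qed

\section{Summing over a parallel class}\label{sum}

Let $d$ be a free curve, represented by $g$, with parallel class $d_1,\dots,d_k$. Let $\tilde d_j$ be the $g$-invariant lift of $d_j$, oriented by $g$. The $d_j$ have the same $\rho_n$-length, so they are all pinched or all unpinched. Suppose that each $d_j$ lies in a pants decomposition $r_j$ of bounded length that contains the frame curves. This defines centers $o_L^j,o_R^j$ and, in the pinched case, feet $x_j,y_j$ and a width $\Delta_{j,n}$. We now regard the lines $\tilde d_j$ and the feet as subsets of $\hat\C$.

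\begin{proposition}\label{add}
Assume one of the following.
\begin{enumerate}
\item[(A)] The curve $d_1$ is non-peripheral in a lid, $d_2=\tau d_1$, and $\tau$ carries the restriction of $r_1$ to this lid to the restriction of $r_2$ to the opposite lid.
\item[(B)] The curve $d$ is not a non-peripheral curve of a lid, and the groups of all the large pieces are bounded.
\end{enumerate}
If $d$ is unpinched, then $T_n=O(1)$. If $d$ is pinched, then
$$\Delta_{1,n}+\dots+\Delta_{k,n}=\omega_n+O(1).$$
\end{proposition}

\begin{proof}
In case (A), the pants on the left of each of $\tilde d_1,\tilde d_2$ has the same stabilizer as the pants on the right of the other, because $\tau$ reverses orientation. In case (B), number the $d_j$ cyclically around their solid torus, if $k\ge2$. Then the pants on the left of $\tilde d_j$ and the pants on the right of $\tilde d_{j+1}$ lie in a common lifted large piece $\widetilde W_j$, with indices taken modulo $k$. In both cases $o_L^j\approx o_R^{j+1}$. If $d$ is unpinched, Lemma \ref{unpinched} now gives $g^{T_n}o_R^1\approx o_R^1$, so $T_n=O(1)$.

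Suppose that $d$ is pinched. A change of feet alters a width by $O(1)$, by Lemma \ref{branch}. In case (A) we may therefore take $x_1=y_2$ and $x_2=y_1$. Cross the first sheet from $y_1$ to $x_1$ and the second from $y_2$ to $x_2$. By \eqref{loop}, the resulting loop gives $\Delta_{1,n}+\Delta_{2,n}=\omega_n$.

In case (B), the lines $\tilde d_j$ cut $\hat\C-\ax$ into $k$ strips. Let $\Sigma_j$ be the strip on the left of $\tilde d_j$ and on the right of $\tilde d_{j+1}$, and choose a branch $\zeta_j$ of $\zeta$ on it. Form a loop by crossing each sheet from $y_j$ to $x_j$ and then passing through $\Sigma_j$ to $y_{j+1}$. By \eqref{loop},
$$\sum_j\Delta_{j,n}+\sum_j\big(\zeta_j(y_{j+1})-\zeta_j(x_j)\big)=\omega_n.$$
It remains to show that each term of the second sum is $O(1)$.

Let $\Lambda_j$ be the intersection of $\Sigma_j$ with the limit set. We claim that $\Lambda_j$ is connected. A component of $\Sigma_j-\Lambda_j$ is either half of a $g$-invariant sheet or the whole of another sheet. In the first case its frontier in $\Sigma_j$ is the image of a left or right arc. In the second case its boundary misses $\Fix\rho_n(g)$, since otherwise a power of $g$ would preserve the sheet. Its frontier is then the image of a circle. So every complementary component has connected frontier, and a closed subset of a disk with this property is connected.

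Let $F:\mathbb B\to\mathbb B$ be the map of Section \ref{maps} for $M$. If $k=1$, let $U=\mathbb B-\Fix\rho_n(g)$. If $k\ge2$, remove from $\mathbb B-\Fix\rho_n(g)$ the lifted solid torus $\widetilde V$ preserved by $g$. Let $U$ be the closure, in $\mathbb B-\Fix\rho_n(g)$, of the complementary component containing $\widetilde W_j$. It is cut off from a simply connected manifold by a single properly embedded strip, so it is simply connected.

In both cases $U$ contains $\widetilde W_j$ and $\Lambda_j$. It misses $F^{-1}(\ax)$, by \eqref{avoid} and because the strip belongs to a large piece. Since $F$ is the identity on $\Lambda_j$, the restriction of $\zeta_j$ is a branch of $\zeta F$ there. The points $x_j$ and $y_{j+1}$ are fixed by elements that stabilize $\widetilde W_j$ and do not commute with $g$. Lemma \ref{branch}, with $E=\Lambda_j$, completes the proof.
\end{proof}

\section{End invariants of convergent sequences}\label{nec}

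\begin{proposition}\label{necessity}
If $\{\rho_n\}\subset GF_0(M,P)$ converges, then a subsequence of $\{\nu_n\}$ bounds projections, and the conclusions of Theorem \ref{predict} hold.
\end{proposition}

\begin{proof}
A fixed curve has bounded length, so Theorem \ref{hull} gives condition (a). There are countably many curves, so by a diagonal argument we may treat them one at a time and pass to subsequences freely. Every fixed pants decomposition has bounded length, and every curve is glued. Thus Proposition \ref{add} applies to every free curve. By Lemma \ref{unpinched}, $m(\nu_n,d)$ is bounded whenever $d$ is unpinched. So we need only consider a pinched curve $d$, on a component $S$.

\smallskip\noindent\emph{Anchored curves.}
If $d$ is homotopic into $P$, it is a parabolic curve of $\sigma_n$. Then $\na(\sigma_n,d)=\infty$, and Theorem \ref{bbcl} bounds $m(\nu_n,d)$.

Otherwise $g=\gamma^a$ for some $a\ge2$. Then $\rho_n(\gamma)$ also converges to a parabolic, so for large $n$ it acts by $\zeta\mapsto\zeta+1/a$. By \eqref{period}, the line $\zeta f_n(\tilde d)$ is invariant under translation by $1$. It therefore meets each of its horizontal translates, since they have the same highest and lowest levels. So $\gamma$ preserves $\Omega_n$ and lies in $\pi_1(S)$. This is impossible, because $d$ is simple. Hence (b) holds.

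\smallskip\noindent\emph{Free curves.}
By Propositions \ref{key}(1) and \ref{add}, there are integers $w_{j,n}$ such that, for large $n$,
\begin{equation}\label{ws}
\Delta_{j,n}=w_{j,n}\omega_n+O(1),\qquad w_{1,n}+\dots+w_{k,n}=1.
\end{equation}
We may assume that each $\na(\nu_n,d_j)$ is bounded or tends to infinity.

Suppose first that they are all bounded. Propositions \ref{key}(2) and \ref{add} give
\begin{equation}\label{omegaT}
t(\nu_n,d_j)=w_{j,n}\omega_n+O(1),\qquad\omega_n=T_n+O(1).
\end{equation}
We claim that $\IM\omega_n$ is bounded below. If not, Minkowski's theorem gives non-zero vectors $a_n+b_n\omega_n$ of the lattice $\Z+\omega_n\Z$ that tend to $0$ along a subsequence. We have $a_n\ne0$, since $|\omega_n|\to\infty$. Then $g^{a_n}$ moves the center $o_L$ a distance tending to $0$, which is impossible. Taking imaginary parts in \eqref{omegaT} now shows that the $w_{j,n}$ are bounded. Along a subsequence they are constant, and (c)(ii) holds.

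Suppose instead that $\na(\nu_n,d)\to\infty$ for some member $d$ of the class. By Theorem \ref{bbcl}, $m(\sigma_n,d)$ is bounded. We claim that $\IM\omega_n\to\infty$. If not, pass to a subsequence on which $\IM\omega_n$ is bounded, and let $k_n$ be the integer nearest to $\RE\omega_n$. Then $|k_n|\to\infty$ and $k_n=\omega_n+O(1)$, so $g^{k_n}o_L\approx o_L$. It follows that the sequence $\rho_n^S\circ(D_d^{k_n})_*$ is also precompact. Its top invariants still have $\na\to\infty$ at $d$, while its bottom invariants have unbounded twisting about $d$. This contradicts Theorem \ref{bbcl} and proves the claim.

If $\na(\nu_n,d_j)\to\infty$, then Theorem \ref{bbcl} and Proposition \ref{key}(3) give $w_{j,n}=1$ for large $n$. If $\na(\nu_n,d_j)$ is bounded, Proposition \ref{key}(2) bounds $\IM\Delta_{j,n}$. Then $w_{j,n}=0$ for large $n$, and so $t(\nu_n,d_j)$ is bounded. By \eqref{ws}, exactly one $j$ is of the first kind. Hence (c)(i) holds.

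\smallskip\noindent\emph{Theorem \ref{predict}.}
The curve $d$ is pinched exactly when $\rho(d)$ is parabolic. We have already treated the unpinched case. In the pinched case, \eqref{omegaT} holds along any subsequence on which all the $\na(\nu_n,d_j)$ are bounded. This proves (2). Since $|\omega_n|\to\infty$, it also shows that $\max_jm(\nu_n,d_j)$ has no bounded subsequence, which proves (1).
\end{proof}

\section{From bounded projections to convergence}\label{suff}

\begin{proposition}\label{sufficiency}
If $\{\rho_n\}\subset GF_0(M,P)$ and $\{\nu_n\}$ bounds projections, then $\{\rho_n\}$ has a convergent subsequence.
\end{proposition}

We first find a pants decomposition of bounded length, adapting the corresponding argument of \cite[Section 6.1]{BBCL}.

\begin{lemma}\label{pants}
After passing to a subsequence, there is a pants decomposition $r$ of $\bo$ that contains the frame curves and satisfies $\ell_{\rho_n}(r)=O(1)$.
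\end{lemma}

\begin{proof}
By Theorem \ref{windows}, only the lids need attention. Let $W$ be an essential subsurface of a lid, neither an annulus nor a pair of pants, with $\ell_{\rho_n}(\partial W)=O(1)$. By induction, it suffices to find a fixed non-peripheral curve of $W$ whose length is bounded along a subsequence. Note that $\tau$ preserves $\rho_n$-lengths.

Let $Y$ be a non-annular subsurface of a lid. Unless $(M,P)$ is an $I$-bundle and $Y$ is a whole lid, $Y$ has a boundary component $c$ such that $c$ or $\tau c$ is non-peripheral in $\bo$. Either that curve is anchored, or $c$ and $\tau c$ are distinct members of a parallel class. So conditions (b) and (c) imply that
\begin{equation}\label{oneside}
d_Y(\nu_n,\mu)=O(1)\quad\text{or}\quad d_{\tau Y}(\nu_n,\mu)=O(1).
\end{equation}

We claim that there are curves $a_n$ in $W$ with $\ell_{\rho_n}(a_n)=O(1)$ and $d_W(a_n,\mu)=O(1)$. If $W$ is a whole lid of the $I$-bundle $(M,P)$, this follows from (a) and Theorem \ref{hull}. Otherwise, by \eqref{oneside}, we may replace $W$ by $\tau W$ if necessary and assume that $d_W(\nu_n,\mu)=O(1)$. A pleated surface realizing $\partial W$ provides a curve $b_n$ in $W$ of bounded length. Apply Theorem \ref{hull} to the component of $\bo$ containing $W$. If $d_W(\nu_n,\sigma_n)\le D$, take $a_n=b_n$. If not, the theorem provides a curve $a_n$ in $W$ of bounded length within distance $D$ of $\pi_W(\nu_n)$. This proves the claim.

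If $\{a_n\}$ has a constant subsequence, we are done. Otherwise, along a subsequence, $d_Y(a_n,\mu)\to\infty$ for some subsurface $Y$ of $W$, which must be proper. Suppose that $Y$ is not an annulus. By \eqref{oneside}, on $Y$ or on $\tau Y$ the projections of two multicurves of bounded length move apart, namely $a_n$ or $\tau a_n$, and the base of $\mu(\nu_n)$. Theorem \ref{minsky} gives $\ell_{\rho_n}(\partial Y)\to0$, and some component of $\partial Y$ is non-peripheral in $W$.

Suppose that $Y$ is an annulus with core $c$. If $\ell_{\rho_n}(c)$ has a bounded subsequence, we are done. If not, the $\nu_n$-lengths of $c$ and $\tau c$ are bounded below, so $\mu(\nu_n)$ contains curves of bounded length crossing each of them. Theorem \ref{minsky} and the fact that $\tau$ reverses orientation give
$$t(\nu_n,c)=\tw(a_n,c)+O(1),\qquad t(\nu_n,\tau c)=-\tw(a_n,c)+O(1).$$
Both twistings are unbounded, and their sum is bounded. This violates (b) if $c$ is anchored, and both alternatives of (c) if $c$ is free.
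\end{proof}

Pass to a further subsequence so that every curve of $r$ is pinched or unpinched.

\begin{lemma}\label{glue}
A curve $d$ of $r$ is glued if it is anchored, or if it is free and Proposition \ref{add} applies to its class, with $r$ as the pants decomposition for $d$.
\end{lemma}

\begin{proof}
If $d$ is anchored, then $m(\nu_n,d)=O(1)$. So $d$ is glued, by Lemma \ref{unpinched} or by parts (1) and (2) of Proposition \ref{key}.

If $d$ is free and unpinched, then $T_n=O(1)$. Either alternative of (c) then bounds every $t(\nu_n,d_j)$, and Lemma \ref{unpinched} applies.

Suppose that $d$ is free and pinched. Under (c)(i), all but one of the widths are $O(1)$, by Proposition \ref{key}(2). The remaining one is $\omega_n+O(1)$, by Proposition \ref{add}. Under (c)(ii), the same two results give $\omega_n=T_n+O(1)$ and
$$\Delta_{j,n}=t(\nu_n,d_j)+O(1)=w_jT_n+O(1)=w_j\omega_n+O(1).$$
In both cases Proposition \ref{key}(1) shows that $d$ is glued.
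\end{proof}

\begin{proof}[Proof of Proposition \ref{sufficiency}]
Let $B$ be a lid. Replacing $r$ on $\tau B$ by $\tau(r\cap B)$ gives another pants decomposition of bounded length. So hypothesis (A) of Proposition \ref{add} holds for each free curve of $r$ that is non-peripheral in $B$. By Lemma \ref{glue}, all the curves of $r$ that are non-peripheral in $B$ are glued.

The lifted pants in a lift of $B$ form a connected family, so their centers are pairwise equivalent under $\approx$. If $o$ is one of these centers and $h\in\pi_1(B)$, then $ho$ is another, so $ho\approx o$. Thus $\pi_1(B)$ is bounded. It is a normal subgroup of the group of its window, which is therefore bounded by the uniqueness of centers. With Theorem \ref{windows}, this shows that the groups of all the large pieces are bounded.

Hypothesis (B) now holds for every free frame curve, so all the frame curves are glued. By the chain property of Section \ref{jsj}, the centers of any two lifted large pieces are equivalent. Hence $ho\approx o$ for any such center $o$ and every $h\in\pi_1(M)$. So $\{\rho_n\}$ is precompact.
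\end{proof}

\section{Conclusion}\label{conc}

It remains to allow extra cusps and degenerate ends. Say that a sequence $X^i\in\mathcal T(\bo)$ \emph{approximates} an end invariant $\nu$ if
\begin{itemize}
\item the lengths of the parabolic curves of $\nu$ tend to $0$;
\item the lengths of the curves in each hyperbolic piece of $\nu$ tend to their $\nu$-lengths;
\item $\pi_W(X^i)\to\lambda$ whenever $\lambda$ is a lamination of $\nu$ with support $W$.
\end{itemize}

\begin{lemma}\label{compare}
There is a constant $C$, depending only on $\bo$ and the choices in Section \ref{twisting}, with the following property. Let $X^i$ approximate $\nu$, and let $d$ be a curve. If $d$ is a parabolic curve of $\nu$, then $\na(X^i,d)\to\infty$. Otherwise, for large $i$,
$$|\na(X^i,d)-\na(\nu,d)|\le C\quad\text{and}\quad|t(X^i,d)-t(\nu,d)|\le C.$$
\end{lemma}

\begin{proof}
We have $\ell_{X^i}(d)\to\ell_\nu(d)$ in $[0,\infty]$, which gives the first claim. For the second, it suffices to bound $d_Y(X^i,\nu)$ for all $Y$ with $d\subset\partial Y$, including the annulus, once $i$ exceeds a number depending on $d$ but not on $Y$.

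For large $i$, the parabolic curves of $\nu$ lie in the base of $\mu(X^i)$. So the bound holds if one of them cuts $Y$. Otherwise $Y$ is a proper subsurface of a component $W$ of their complement, and $d$ is non-peripheral in $W$. If $W$ is a hyperbolic piece, then for large $i$ the restriction of $\mu(X^i)$ to $W$ is a shortest marking for $\nu$, and the bound again holds.

If $W$ supports a lamination $\lambda$, let $a^i$ be a base curve of $\mu(X^i)$ in $W$. Since $a^i\to\lambda$, for all large $i$ and $j$ the geodesics from $a^i$ to $a^j$ in $\CC(W)$ stay at distance at least $2$ from $d$. All their vertices then cut $Y$, and the Bounded Geodesic Image Theorem \cite[Theorem 3.1]{MM} bounds $d_Y(a^i,a^j)$ uniformly. As $j\to\infty$, the projection $\pi_Y(a^j)$ comes uniformly close to $\pi_Y(\lambda)$.
\end{proof}

The next lemma is a known form of the Density Theorem. We include the classical argument for opening cusps (compare Abikoff \cite{Ab}), since we need it for pared manifolds.

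\begin{lemma}\label{dense}
Every $\rho\in AH_0(M,P)$ is a limit of elements of $GF_0(M,P)$ whose end invariants approximate that of $\rho$.
\end{lemma}

\begin{proof}
Let $\nu$ be the end invariant of $\rho$, and let $P'$ be the union of $P$ with collars of the parabolic curves of $\nu$. Ohshika's construction \cite{O1} and the Ending Lamination Theorem give a sequence in $GF_0(M,P')$ converging to $\rho$; this is the proof of \cite[Corollary 10.1]{ELC2}. Its end invariants converge to $\nu$ on the hyperbolic pieces, and their projections converge to the ending laminations on the other pieces. By a diagonal argument we may therefore assume that $\rho\in GF_0(M,P')$.

Choose $X^i$ approximating $\nu$, and let $\rho^i\in GF_0(M,P)$ be the corresponding representations. The parabolic curves of $\nu$ are free and pairwise non-homotopic in $M$. By Lemma \ref{compare}, $\{X^i\}$ bounds projections. By Proposition \ref{sufficiency}, we may assume that $\rho^i$ converges, to $\rho'$ say.

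Consider a component of $\Omega(\rho)$, with stabilizer $\pi_1(W)$. Suitably normalized, the Fuchsian groups of the $X^i$ converge on $\pi_1(W)$ to that of $\nu|_W$. The Riemann maps of the corresponding sheets of $\rho^i$ form a normal family. A limit is equivariant, hence non-constant, hence univalent. By Hurwitz's theorem, it omits the loxodromic fixed points of $\rho'$, and the limits for different components have disjoint images. We obtain an equivariant conformal embedding $\Omega(\rho)\to\Omega(\rho')$.

Each component maps onto a component, because its quotient has finite type and $\rho'$ is faithful. The conformal boundary of $\rho$ has the largest area that $\chi(M)$ allows, so the embedding is onto. Marden's Isomorphism Theorem \cite{Mar} now gives $\rho'=\rho$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{predict}]
Let $\rho_n\in AH_0(M,P)$. Enumerate the curves, and fix a metric on $AH(M,P)$ inducing its topology. By Lemmas \ref{compare} and \ref{dense}, there is $\rho'_n\in GF_0(M,P)$ within distance $1/n$ of $\rho_n$ whose end invariant $\nu'_n$ has the following property at each of the first $n$ curves $d$. If $d$ is a parabolic curve of $\nu_n$, then $\na(\nu'_n,d)\ge n$. Otherwise the values of $\na$ and $t$ at $d$ for $\nu_n$ and $\nu'_n$ differ by at most $C$. Hence a subsequence of $\{\nu_n\}$ satisfies (b) and (c) exactly when the corresponding subsequence of $\{\nu'_n\}$ does.

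Suppose that $\{\rho_n\}$ converges. Then so does $\{\rho'_n\}$, and Proposition \ref{necessity} gives (b) and (c) along a subsequence. Condition (a) follows from Theorem \ref{hull}, applied to a fixed curve.

Conversely, suppose that $\{\nu_n\}$ bounds projections. If $(M,P)$ is an $I$-bundle, then (a) and Theorem \ref{hull} give curves $a_n$ with $\ell_{\rho_n}(a_n)$ and $d_S(a_n,\mu)$ bounded. We choose $\rho'_n$ so close to $\rho_n$ that $\ell_{\rho'_n}(a_n)$ is bounded too. Then $\{\nu'_n\}$ satisfies (a), again by Theorem \ref{hull}. In all cases $\{\nu'_n\}$ bounds projections, and Proposition \ref{sufficiency} gives a convergent subsequence of $\{\rho'_n\}$, hence of $\{\rho_n\}$. This proves Theorem \ref{main}.

Part (1) of Theorem \ref{predict} passes from $\{\rho'_n\}$ to $\{\rho_n\}$ in the same way. Under the hypothesis of part (2), no $d_j$ is a parabolic curve of $\nu_n$ for large $n$, so $\rho_n(d)$ is loxodromic. We may then also require that the values of $2\pi i/\lambda_n$ for $\rho_n$ and $\rho'_n$ differ by at most $1$. Part (2) now follows from Proposition \ref{necessity}.
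\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} W. Abikoff, Degenerating families of Riemann surfaces, \emph{Ann. of Math.} 105 (1977).
\bibitem{AC} J. Anderson and R. Canary, Algebraic limits of Kleinian groups which rearrange the pages of a book, \emph{Invent. Math.} 126 (1996).
\bibitem{ACM} J. Anderson, R. Canary and D. McCullough, The topology of deformation spaces of Kleinian groups, \emph{Ann. of Math.} 152 (2000).
\bibitem{AL} J. Anderson and C. Lecuire, Strong convergence of Kleinian groups: the cracked eggshell, \emph{Comment. Math. Helv.} 88 (2013).
\bibitem{AM} J. Anderson and B. Maskit, On the local connectivity of limit sets of Kleinian groups, \emph{Complex Variables Theory Appl.} 31 (1996).
\bibitem{Bow} B. Bowditch, Length bounds on curves arising from tight geodesics, \emph{Geom. Funct. Anal.} 17 (2007).
\bibitem{BBCL} J. Brock, K. Bromberg, R. Canary and C. Lecuire, Convergence and divergence of Kleinian surface groups, arXiv:1407.4439.
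\bibitem{BBCM1} J. Brock, K. Bromberg, R. Canary and Y. Minsky, Convergence properties of end invariants, \emph{Geom. Topol.} 17 (2013).
\bibitem{BBCM2} J. Brock, K. Bromberg, R. Canary and Y. Minsky, Windows, cores and skinning maps, arXiv:1601.05482.
\bibitem{ELC2} J. Brock, R. Canary and Y. Minsky, The classification of Kleinian surface groups, II, \emph{Ann. of Math.} 176 (2012).
\bibitem{CM} R. Canary and D. McCullough, Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups, \emph{Mem. Amer. Math. Soc.} 172 (2004).
\bibitem{EMM} D. Epstein, A. Marden and V. Markovic, Quasiconformal homeomorphisms and the convex hull boundary, \emph{Ann. of Math.} 159 (2004).
\bibitem{F} W. Floyd, Group completions and limit sets of Kleinian groups, \emph{Invent. Math.} 57 (1980).
\bibitem{L} C. Lecuire, The Double Limit Theorem and its legacy, arXiv:2111.13002.
\bibitem{LO} C. Lecuire and K. Ohshika, Thurston's bounded image theorem, arXiv:2209.05023.
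\bibitem{Mar} A. Marden, The geometry of finitely generated Kleinian groups, \emph{Ann. of Math.} 99 (1974).
\bibitem{MM} H. Masur and Y. Minsky, Geometry of the complex of curves II, \emph{Geom. Funct. Anal.} 10 (2000).
\bibitem{kgcc} Y. Minsky, Kleinian groups and the complex of curves, \emph{Geom. Topol.} 4 (2000).
\bibitem{ELC1} Y. Minsky, The classification of Kleinian surface groups, I, \emph{Ann. of Math.} 171 (2010).
\bibitem{Mor} J. Morgan, On Thurston's uniformization theorem for three-dimensional manifolds, in \emph{The Smith Conjecture}, Academic Press, 1984.
\bibitem{MS} J. Morgan and P. Shalen, Degenerations of hyperbolic structures, III, \emph{Ann. of Math.} 127 (1988).
\bibitem{O1} K. Ohshika, Ending laminations and boundaries for deformation spaces of Kleinian groups, \emph{J. London Math. Soc.} 42 (1990).
\bibitem{O2} K. Ohshika, Thurston's broken windows only theorem revisited, arXiv:2306.10254.
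\bibitem{T1} W. Thurston, Hyperbolic structures on 3-manifolds, I, \emph{Ann. of Math.} 124 (1986).
\bibitem{T2} W. Thurston, Hyperbolic structures on 3-manifolds, II, arXiv:math/9801045.
\bibitem{T3} W. Thurston, Hyperbolic structures on 3-manifolds, III, arXiv:math/9801058.
\end{thebibliography}

\end{document}
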